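# A square-root proof of the shifted cocycle identity for quantum and Yangian twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon, Avan, Frappat and Ragoucy obtained universal solutions of the Gervais–Neveu–Felder equation by twisting enveloping algebras, quantum affine algebras and double Yangians. Their results rest on the shifted cocycle identity for an infinite product $F$ of $R$-matrices. We prove this identity in three short steps. The key observation is that $(\Delta\otimes1)F$ is a product of the same shape as $F$, built on a square root of the original shift. For the deformed double Yangian, where the product diverges, the same argument gives an exact finite identity at every central charge and a convergent regularised twist at central charge zero.

## 1. Results

### The twists

Tensor products and flips are graded. The elements we place in tensor legs are even, so no signs appear. We write
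$$Z_{12,3}=(\Delta\otimes1)Z,\qquad Z_{1,23}=(1\otimes\Delta)Z,\qquad \operatorname{Ad}g\,(y)=gyg^{-1}.$$
In ordered products the index increases from right to left.

Let $H$ be a quasitriangular Hopf superalgebra, so that
$$R\,\Delta(y)=\Delta^{\rm op}(y)\,R,\qquad R_{12,3}=R_{13}R_{23},\qquad R_{1,23}=R_{13}R_{12}. \tag{1}$$
The paper [AAFR] uses two sets of data.

* **Quantum data.** Here $H=U_q(\mathfrak g)$ with $q=e^\hbar$, and $\mathfrak g$ is a simple Lie algebra or a contragredient simple Lie superalgebra other than $psl(N|N)$. For dual bases $h_i,h_i^\vee$ of the Cartan subalgebra, put
$$K=q^{-\sum h_i\otimes h_i^\vee},\qquad \phi=q^X,\qquad X=\sum h_ih_i^\vee+2\sum s_ih_i .$$
The parameter is $\lambda=s$, and $\lambda+h^{(1)}$ means $s_i\mapsto s_i+h_i^{\vee(1)}$.

* **Yangian data.** Here $H$ is the double Yangian $\mathcal DY(\mathfrak g)$ with central element $c$ and derivation $d$, for $\mathfrak g=sl_N$ or $sl(M|N)$, $M\ne N$. With $\omega=e^{2\pi i/(\operatorname{rank}\mathfrak g+1)}$ and the Cartan element $h_{0,\rho}$ of [AAFR], put
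$$K=e^{-(c\otimes d+d\otimes c)/2},\qquad \phi=\omega^{h_{0,\rho}}e^{(r+c)d}.$$
The parameter is $\lambda=r$, and $\lambda+h^{(1)}$ means $r+c^{(1)}$.

In both cases $K$ and $\phi$ are functions of commuting primitive elements, $K_{21}=K$, and
$$\Delta\phi=\phi_1\phi_2K^{-2}. \tag{2}$$
Define
$$C=K^{-1}R,\qquad T=\phi_1C,\qquad A_k=\operatorname{Ad}\phi_1^k\,(C^{-1}),\qquad F=\cdots A_3A_2A_1 .$$
Conjugation by $\phi_1$ sends $A_k$ to $A_{k+1}$, and therefore sends $F$ to $FA_1^{-1}$. This is the *linear equation*
$$\phi_1F=F\phi_1C=FT. \tag{3}$$
A superscript $+$ denotes the substitution $\lambda\mapsto\lambda+h^{(1)}$. The *shifted cocycle identity* is
$$F_{12}\,F_{12,3}=F_{23}^+\,F_{1,23}. \tag{4}$$
We write $A_k^{ij}$ for $A_k$ placed in legs $i,j$, and $F^{[n]}=A_n\cdots A_1$.

### Standard input

Call a series $1+\sum_{\beta>0}Z[\beta]$ *unitriangular* if $Z[\beta]$ has weight $(\beta,-\beta)$, with first leg in the upper Borel subalgebra and second leg in the lower one. Here $\beta$ runs over nonzero sums of simple roots $\alpha_i$.

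We use the following facts [D1, KT, Y]. The algebra $U_q(\mathfrak g)$ is topologically free over $\mathbb C[[\hbar]]$ and reduces to the Hopf superalgebra $U(\mathfrak g)$ modulo $\hbar$. It is quasitriangular, and
$$C=1+\hbar\,\hat r+O(\hbar^2)$$
is unitriangular.

As in [AAFR], we take $U_q(\hat{\mathfrak g})\supset U_q(\mathfrak g)$ and $\mathcal DY(\mathfrak g)\supset U(\mathfrak g)$ to be quasitriangular, with these Hopf subalgebras. No explicit formula for their $R$-matrices is needed.

### The theorem

**Theorem 1** (the universal results of [AAFR]).

**(a)** For the quantum data, $F$ converges as a power series in $x_i=q^{2(s,\alpha_i)}$. It is the unique unitriangular solution of (3), its weight components are rational in $x$, and it satisfies (4).

**(b)** The limit $\bar F$ of $F$ as $\hbar\to0$ at fixed $s$ exists. It is the unique unitriangular solution of $[X_1,\bar F]=\bar F\hat r$ over $U(\mathfrak g)$, and it satisfies (4).

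**(c)** For the Yangian data, with arbitrary $r$ and $c$, identity (4) holds formally. Precisely, for every $n$ it holds for the partial products up to factors of index greater than $n$:
$$\prod_{k=1}^n\Big(A_k^{12}\,\operatorname{Ad}K_{12}^{-2n-1}(A_{n+k}^{13})\Big)\,F^{[n]}_{12,3}
=\prod_{k=1}^n\Big(A_k^{23,+}\operatorname{Ad}K_{12}^{1-2k}(A_{n+k}^{13})\Big)\,F^{[n]}_{1,23}. \tag{5}$$

**(d)** Twisting gives quasitriangular quasi-Hopf superalgebras: $\mathcal B_{q,\lambda}(\mathfrak g)$ and $U_{q,\lambda}(\hat{\mathfrak g})$ from (a), $U_s(\mathfrak g)$ and $\mathcal DY_s(\mathfrak g)$ from (b), and formally $\mathcal DY_r(\mathfrak g)$ from (c). Their $R$-matrices $\mathcal R(\lambda)=F_{21}RF^{-1}$ satisfy
$$\mathcal R_{12}(\lambda+h^{(3)})\,\mathcal R_{13}(\lambda)\,\mathcal R_{23}(\lambda+h^{(1)})
=\mathcal R_{23}(\lambda)\,\mathcal R_{13}(\lambda+h^{(2)})\,\mathcal R_{12}(\lambda). \tag{6}$$

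The word "formally" reflects the original statement. The Yangian product diverges logarithmically, as [AAFRR, §3.2] notes. The proof invoked in [AAFR] applies homomorphisms factor by factor and discards factors whose index tends to infinity. Under those rules (5) becomes (4), and Section 2 also applies word for word.

Neither [AAFR] nor this paper constructs a convergent $F(r)$ for $c\ne0$. For $c=0$ we construct one in Theorem 2, which is a supplement and is not needed for Theorem 1. We do not recompute the evaluation matrices that [AAFR] gives as examples.

### Earlier proofs and what is new

The twist for $sl_2$ is due to Babelon and to Babelon, Bernard and Billey [BBB]. The product form goes back to Frønsdal [Fr]. The main general proofs of (4) are the following.

1. Jimbo, Konno, Odake and Shiraishi [JKOS, §2.4] derive three families of shifted relations among the factors. An induction then carries each factor through an infinite product by Yang–Baxter moves. This is the proof used for double Yangians in [AAFRR, AAFR].
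2. Arnaudon, Buffenoir, Ragoucy and Roche [ABRR] deduce from the Yang–Baxter equation that two three-leg operators commute. They then rearrange truncated products and estimate the remainders. The proofs of (a) and (b) in [AAFR] rest on this result.
3. Etingof, Schedler and Schiffmann [ESS, §4], in a more general setting, introduce a left and a right three-leg linear equation. They prove by Yang–Baxter that the two commute. Uniqueness arguments then show that each side of (4) solves both equations and that the sides agree. This is the shortest earlier proof I know, and its method is still in use [Z, Prop. 5.4].
4. Etingof and Varchenko obtain the cocycle identity by composing intertwiners of Verma modules. Their fusion operator must then be identified with the solution of the linear equation; see [ES].

The new ingredient is Step 1 below: $\Delta\phi$ has a square root $\sigma$, and $F_{12,3}$ is the product $F$ with $(\phi_1,C)$ replaced by $(\sigma,C_{23})$. After that we apply the axiom $R\Delta=\Delta^{\rm op}R$ once, to $F$ itself, and take one limit.

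No factors are reordered. There is no commutation lemma, right-hand equation or induction, and no modules are used. The dynamical shift is produced by the argument. I have not found this proof in the literature.

The square root is modelled on the rotation generator $\pi$ of the extended affine braid group of $GL_2$, with its standard relations $Y_1Y_2=\pi^2$ and $Y_1=\pi T_1$. Step 3 is the familiar reason why (3) has only one normalised solution.

## 2. The cocycle identity

**Proposition.** Suppose that $A_k\equiv1$ modulo terms of degree at least $k$ in formal parameters $x$, and that conjugation by $\phi$ in each leg respects $x$-adic limits. Then (4) holds.

*Proof.* Adjoin to $H^{\otimes3}$ the flip $P$ of legs 1 and 2. Put
$$\sigma=\phi_1K_{12}^{-1}P,\qquad G_j=\operatorname{Ad}\sigma^j\,(C_{23}^{-1}).$$

**Step 1: $F_{12,3}$ has the same shape as $F$.** By (2), $\sigma^2=(\Delta\phi)_{12}$. Since $R$ commutes with the coproduct of a primitive element, $K_{12}K_{23}$ commutes with $C_{13}$. So (1) gives
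$$C_{12,3}=K_{23}^{-1}C_{13}K_{23}\cdot C_{23}=K_{12}C_{13}K_{12}^{-1}\cdot C_{23}=\sigma^{-1}C_{23}\,\sigma\cdot C_{23}.$$
Inverting and conjugating by $\sigma^{2k}$, we get $(A_k)_{12,3}=G_{2k}G_{2k-1}$. Hence
$$F_{12,3}=\cdots G_3G_2G_1,$$
and, exactly as in (3),
$$\sigma\,F_{12,3}=F_{12,3}\,\sigma C_{23}. \tag{7}$$

**Step 2: multiply by the braiding.** By the first axiom in (1), $PR_{12}$ commutes with $F_{12,3}$. Also
$$\sigma\,PR_{12}=T_{12},\qquad \sigma C_{23}\,PR_{12}=\phi_1K_{12}^{-1}K_{13}^{-1}R_{13}R_{12}=T_{1,23}.$$
Multiplying (7) on the right by $PR_{12}$ therefore gives
$$T_{12}\,F_{12,3}=F_{12,3}\,T_{1,23}. \tag{8}$$
By (3), $\phi_1F_{12}=F_{12}T_{12}$ and $\phi_1F_{1,23}=F_{1,23}T_{1,23}$. Together with (8), this shows that
$$E=F_{12}\,F_{12,3}\,F_{1,23}^{-1}\quad\text{commutes with }\phi_1 .$$

**Step 3: conjugate $E$ by $\phi_1^n$ and let $n\to\infty$.** The factors of $F_{12}$ are the $A_k^{12}$. Those of $F_{1,23}$ and $F_{12,3}$ are
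$$(A_k)_{1,23}=A_k^{12}\operatorname{Ad}K_{12}^{-1}(A_k^{13}),\qquad
G_{2k-1}=\operatorname{Ad}K_{12}^{1-2k}(A_k^{13}),\qquad G_{2k}=A_k^{23,+}. \tag{9}$$
The first formula follows from (1), and the second from $\sigma^{2k-1}=\phi_1^k\phi_2^{k-1}K_{12}^{1-2k}P$. The third holds because $\sigma^2$ equals $\phi_2^+$ times a factor commuting with $C_{23}$. That factor is $\phi_1$ for the quantum data and $\phi_1e^{d\otimes c\otimes1}$ for the Yangian data.

Conjugation by $\phi_1^n$ fixes each $A_k^{23,+}$. It raises the index of each $A_k^{12}$ and $A_k^{13}$ by $n$, so these become $1$ modulo terms of degree greater than $n$. Thus
$$E=\phi_1^nE\phi_1^{-n}\longrightarrow F_{23}^+ ,$$
which is (4). $\qquad\blacksquare$

## 3. Proof of Theorem 1

### Part (a)

If $y$ has weight $\beta$, then $[X,y]=D_\beta\,y$ and $\operatorname{Ad}\phi\,(y)=q^{D_\beta}y$, where
$$D_\beta=X(h)-X(h-\beta)=2(s,\beta)+2(h,\beta)-(\beta,\beta).$$
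So $q^{D_\beta}$ is the monomial $x^\beta$ times a Cartan element independent of $x$. Hence $\operatorname{Ad}\phi$ respects $x$-adic limits, taken in each weight space. Since $C$ is unitriangular, $A_k\equiv1$ modulo degree $k$. The Proposition gives (4).

In weight components, with $F[0]=1$ and the $D_\beta$ acting in the first leg, equation (3) reads
$$(q^{D_\beta}-1)\,F[\beta]=\sum_{0<\gamma\le\beta}F[\beta-\gamma]\;q^{D_\gamma}\,C[\gamma]. \tag{10}$$
This proves uniqueness and rationality. The denominators are products of elements $1-x^\gamma q^\ell$, with $\gamma>0$ and $\ell$ affine-linear in the Cartan generators.

### Part (b)

We pass to the limit as in [AAFR]. Applying $\Delta$ or the dynamical shift to a denominator, or moving it past a weight vector, changes only $\ell$. Each weight component of (4) is a finite sum. After clearing denominators it is a polynomial identity in $x$, so it survives the substitution $x^\gamma=e^{2\hbar(s,\gamma)}$.

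Each denominator then becomes $\hbar\,(2(s,\gamma)+\ell)$ times a unit. The linear form $(s,\gamma)$ is nonzero, so $2(s,\gamma)+\ell$ can be inverted by expanding at $s=\infty$.

Since $\hbar$ divides every $C[\gamma]$, dividing (10) by $\hbar$ shows recursively that $F[\beta]$ has no pole at $\hbar=0$. Setting $\hbar=0$ gives (4) for $\bar F$, and turns (10) into
$$D_\beta\,\bar F[\beta]=\sum_{0<\gamma\le\beta}\bar F[\beta-\gamma]\;\hat r[\gamma].$$
This is $[X_1,\bar F]=\bar F\hat r$, and it determines $\bar F$.

Since $\hat r$ has finitely many weights, only finitely many $\beta$ contribute at each order at $s=\infty$. Thus products such as $\bar F_{21}\bar F^{-1}$ are defined.

The classical product formula of [AAFR], with the index starting at $0$, follows by telescoping:
$$\prod_{k=0}^{n-1}X_1^{-k}(1+X_1^{-1}\hat r)X_1^k=X_1^{-n}(X_1+\hat r)^n=\operatorname{Ad}X_1^{-n}(\bar F^{-1})\,\bar F .$$
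The conjugation multiplies the component of weight $\beta$ by $(1-D_\beta/X_1)^n$. So the product tends to $\bar F$ wherever the ratios $1-D_\beta/X_1$ that occur, for $\beta>0$, have modulus less than 1.

### Part (c)

Repeat Steps 1 and 2 for the finite product $G=F^{[n]}_{12,3}=G_{2n}\cdots G_1$. No convergence is needed. Equation (7) acquires one extra factor:
$$\sigma G=G_{2n+1}\,G\,\sigma C_{23}.$$
So (8) becomes $\tilde TG=G\,T_{1,23}$, with $\tilde T=G_{2n+1}^{-1}T_{12}$. Hence
$$\phi_1^n\tilde T^{-n}\cdot G=\operatorname{Ad}\phi_1^n(G)\cdot\phi_1^nT_{1,23}^{-n}.$$
As in [ABRR], use the telescoping formula
$$\phi_1^nZ^{-n}=\prod_{k=1}^n\operatorname{Ad}\phi_1^{k-1}(\phi_1Z^{-1}).$$
Here $\phi_1T^{-1}=A_1$ and $\phi_1\tilde T^{-1}=A_1^{12}G_{2n+1}$. Substituting (9) gives (5), a finite form of the last lemma in [JKOS, §2.4].

### Part (d)

This step is standard [BBB]. Identity (4) is preserved by the Hopf inclusions $U_q(\mathfrak g)\subset U_q(\hat{\mathfrak g})$ and $U(\mathfrak g)\subset\mathcal DY(\mathfrak g)$. Let $F$ be any of the twists, and let $R$ now be the $R$-matrix of the algebra being twisted, with $R=1$ for $U(\mathfrak g)$.

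The twist is invertible. The counit in either leg sends $C$, and hence $F$, to $1$. Drinfeld twisting [D2] therefore gives a quasitriangular quasi-Hopf superalgebra with coproduct $F\Delta(\cdot)F^{-1}$ and $R$-matrix $\mathcal R(\lambda)$. By (4), its associator is $F_{23}(F_{23}^+)^{-1}$.

Let $W$ be the common value of the two sides of (4). The element $P_{12}R_{12}$ commutes with $F_{12,3}$, and $P_{23}R_{23}$ commutes with $F_{1,23}$. Therefore
$$\operatorname{Ad}W(P_{12}R_{12})=P_{12}\mathcal R_{12}(\lambda),\qquad
\operatorname{Ad}W(P_{23}R_{23})=P_{23}\mathcal R_{23}(\lambda+h^{(1)}).$$
Conjugating the braid relation for $P_{12}R_{12}$ and $P_{23}R_{23}$ by $W$, and moving the flips to the left, gives (6). $\qquad\blacksquare$

## 4. Supplement: a convergent Yangian twist at $c=0$

The Yangian $Y\supset U(\mathfrak g)$ of a simple Lie algebra has Drinfeld's universal $R$-matrix
$$R(u)=1+\Omega/u+\cdots\in Y^{\otimes2}[[u^{-1}]],$$
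where $\Omega$ is the Casimir tensor. It commutes with $\Delta(\mathfrak g)$ and satisfies the last two identities in (1), as well as
$$R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u);$$
see [GTW, §1.1]. It is the expansion of the double Yangian $R$-matrix at $c=0$ [W]. For $sl(M|N)$ we assume the same properties.

Let $\tau$ be conjugation by an element of the Cartan torus. Assume that $\tau$ has finite order $p$ and fixes no root vector. For $sl_N$, the automorphism $\operatorname{Ad}\omega^{h_{0,\rho}}$ is of this kind, and the factors of $F$ become
$$A_k=\tau_1^k\big(R(kr)^{-1}\big).$$
We use this formula for any such $\tau$. The average of $\tau_1^k\Omega$ over a period is the Cartan part $\Omega_0$ of $\Omega$. Put $\theta=\Omega_0/r$. We remove the divergence as in Gauss's product for the Gamma function.

**Theorem 2.** The limit $\mathsf F=\lim_{n\to\infty}n^\theta F^{[n]}$ exists coefficientwise in $Y^{\otimes2}[[r^{-1}]]$, and
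$$\mathsf F_{12}\mathsf F_{12,3}=\mathsf F_{23}\mathsf F_{1,23}.$$

*Proof.* **The finite identity.** Identity (5) holds here with $K=1$. To see this, repeat its derivation with $R_{ij}=R_{ij}(r(v_i-v_j))$, a series in $r^{-1}$ with coefficients rational in $v_1,v_2,v_3$. Let $\phi_i$ act by $\tau_i$ together with $v_i\mapsto v_i+1$. Let $P$ also exchange $v_1$ and $v_2$, and write out coproducts of $R$ by (1).

The commutation of $PR_{12}$ with $G$ now follows from the Yang–Baxter equation and the invariance of $R_{12}$ under $\phi_1\phi_2$. All factors in (5) have positive index, so we may set $v_1=v_2=v_3=0$.

**Convergence.** Work modulo a fixed power of $r^{-1}$. Everything then lies in a finite-dimensional algebra, where $A_k-1=O(1/k)$ and $\theta$ belong to a nilpotent ideal. Write $\tilde O(a)$ for a bound by $a$ times a power of $\log n$.

Since $\sum_{k\le2n}1/k=O(\log n)$, all subproducts in (5) are $\tilde O(1)$, as are $n^{\pm\theta}$. So errors in individual factors add, up to powers of $\log n$.

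For positive $k$ divisible by $p$,
$$A_{k+p}\cdots A_{k+1}=1-p\theta/k+O(k^{-2})=(1+p/k)^{-\theta}+O(k^{-2}). \tag{11}$$
Thus, along multiples of $p$, consecutive values of $n^\theta F^{[n]}$ differ by $\tilde O(n^{-2})$. Intermediate values differ from these by $\tilde O(1/n)$. The limit therefore exists, and
$$F^{[n]}=n^{-\theta}\,\mathsf F+\tilde O(1/n). \tag{12}$$

**The cocycle identity.** Take $n=m^2$ with $p\mid m$, and split $\prod_{k=1}^nA_k^{12}A_{n+k}^{13}$ at $k=m$.

For $k\le m$, deleting the factors $A^{13}_{n+k}$ costs $\tilde O(m/n)=\tilde O(1/m)$ and leaves $F_{12}^{[m]}$.

Group the remaining factors in blocks of $p$ indices. As in (11), the block following $k$ equals
$$(1+p/k)^{-\theta_{12}}\big(1+p/(n+k)\big)^{-\theta_{13}}+O(k^{-2}).$$
The main terms commute and telescope to $(n/m)^{-\theta_{12}}\big(2n/(n+m)\big)^{-\theta_{13}}$. The errors total $\tilde O(1/m)$. Applying (12) to $F^{[m]}$ gives
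$$\prod_{k=1}^nA_k^{12}A_{n+k}^{13}=2^{-\theta_{13}}n^{-\theta_{12}}\,\mathsf F_{12}+\tilde O(1/m).$$
The same formula holds with $23$ in place of $12$.

Since $\mathsf F$ has total weight zero, $\mathsf F_{12}$ commutes with $\theta_{12,3}=\theta_{13}+\theta_{23}$, and $\mathsf F_{23}$ commutes with $\theta_{1,23}=\theta_{12}+\theta_{13}$. Multiply (5) on the left by $2^{\theta_{13}}n^{\theta_{12}+\theta_{13}+\theta_{23}}$ and use (12). The result is
$$\mathsf F_{12}\mathsf F_{12,3}=\mathsf F_{23}\mathsf F_{1,23}+\tilde O(1/m).$$
Let $m\to\infty$. $\qquad\blacksquare$
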